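\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\oW}{\overline W}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{An Anderson Transition in a Hierarchical Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hierarchical Anderson model with a deterministic summable Laplacian and an i.i.d.\ Cauchy potential has an Anderson transition. At weak disorder the spectrum is purely absolutely continuous inside the free band and pure point outside it. At strong disorder it is pure point. The transition also occurs in a model of finite upper spectral dimension.
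\end{abstract}

\maketitle

\section{Introduction}

The hierarchical Anderson model was introduced in the hope that it would show the transition from localized to extended states in a tractable form \cite{Bo,M}. Kritchevski \cite{K1} ruled out a transition for a large class of models of spectral dimension at most $2$. It is now known that with Dyson's Laplacian there is none in any dimension \cite{SW1,SW2}. Here we keep the hierarchical structure and the i.i.d.\ potential, change the way in which the Laplacian joins neighboring clusters, and prove that the transition takes place. We begin with the free Laplacians.

Let $X=\bigoplus_{r\ge1}\mathbb Z_2$, with standard basis $e_1,e_2,\dots$, and let $Q_r$ be the subgroup generated by $e_1,\dots,e_r$. The cosets of $Q_r$ are the clusters of rank $r$. They form a homogeneous hierarchical structure of degree $2$ in the sense of \cite{K1}. Put $(T_u\psi)(x)=\psi(x+u)$. To a probability distribution $p$ on $X\setminus\{0\}$ we associate the Laplacian
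$$\Delta=\sum_up(u)T_u$$
on $l^2(X)$. It is self-adjoint, has norm one and generates a random walk. If $p(u)$ depends only on the least $r$ with $u\in Q_r$, and decreases with it, then $\Delta$ is Dyson's Laplacian up to an affine change. Our main example is instead
$$\Delta_\beta=\sum_{r\ge1}p_rT_{e_r},\qquad p_r=r^{-\beta}/\zeta(\beta),\qquad\beta>1.$$
Let $\mu$ be the spectral measure of $\Delta$ and $\delta_0$. The upper spectral dimension is
$$\overline{\rm d}=2\limsup_{t\downarrow0}\frac{\log\mu([1-t,1])}{\log t}.$$

We use three conditions on $p$. They involve absolute constants $\kappa\in(0,1/144]$ and $B<\infty$, which are fixed in \eqref{constants}.

\smallskip
\noindent{\bf (S)} $\sum_up(u)^s<\infty$ for some $0<s<1$.

\smallskip
\noindent{\bf (D)} The measure $\mu$ has a continuous density $f$. Moreover, put $k(t)=\max_x|\langle\delta_x,e^{it\Delta}\delta_0\rangle|$. There is $c>0$ such that, for large $T$, the set $\{t\in[0,T]:k(t)>T^{-B}\}$ has measure at most $T^{1-c}$.

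\smallskip
\noindent{\bf (B)} There are disjoint finite sets $\Lambda_1,\Lambda_2,\dots$ of coordinates, called blocks, with the following properties. Let $\Gamma_j$ be the subgroup generated by $\{e_r:r\in\Lambda_j\}$, and let $\nu_j=|\Gamma_j\cap\supp p|$.
\begin{enumerate}
\item Every $u\in\supp p$ either lies in $\Gamma_j$ or vanishes on $\Lambda_j$.
\item Distinct two-element subsets of $\Gamma_j\cap\supp p$ have distinct sums.
\item $\nu_j^{-1-\kappa}\le p(u)\le4\nu_j^{-1-\kappa}$ for $u\in\Gamma_j\cap\supp p$.
\item $2\nu_j\le\nu_{j+1}\le\nu_j^{1+\kappa}$.
\end{enumerate}

\begin{prop}\label{examples}
{\rm(1)} For $1<\beta<1+\kappa$, the Laplacian $\Delta_\beta$ satisfies {\rm(S), (D), (B)}, and $f>0$ on $(-1,1)$.\newline
{\rm(2)} There is a Laplacian which satisfies {\rm(S), (D), (B)} and has $\overline{\rm d}<\infty$.
\end{prop}

The Anderson model is the operator
$$H_\omega=\Delta+V_\omega,\qquad(V_\omega\psi)(x)=\omega(x)\psi(x),$$
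where the $\omega(x)$ are independent Cauchy variables of scale $\la>0$, that is, with density $\pi^{-1}\la/(v^2+\la^2)$. Its spectrum is almost surely $\mathbb R$. The main result is the following.

\begin{thm}\label{main}
{\rm(1)} Assume {\rm(D)} and {\rm(B)}, and let $I$ be a compact interval on which $f>0$. There are $\eps,\la_0>0$ such that for $0<\la<\la_0$,
\begin{equation}\label{moment}
\sup_{E\in I}\ \sup_{0<\eta\le\la^2}\E\big(\im\langle\delta_0,(H_\omega-E-i\eta)^{-1}\delta_0\rangle\big)^{1+\eps}<\infty,
\end{equation}
and almost surely the spectrum of $H_\omega$ in the interior of $I$ is purely absolutely continuous.\newline
{\rm(2)} Assume {\rm(S)}. For large $\la$ the spectrum is almost surely pure point. For every $\delta>0$ and all small $\la$, it is almost surely pure point in $\{|E|\ge1+\delta\}$.
\end{thm}

\begin{cor}\label{transition}
Let $\Delta=\Delta_\beta$ with $1<\beta<1+\kappa$, and let $0<\delta<1$. For all small $\la$, the spectrum of $H_\omega$ is almost surely purely absolutely continuous in $\{|E|\le1-\delta\}$ and pure point in $\{|E|\ge1+\delta\}$. For all large $\la$ it is almost surely pure point.
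\end{cor}

\noindent{\bf Remark 1.} For Dyson's Laplacian, Bovier \cite{Bo} conjectured delocalized states at a special energy when ${\rm d}>4$, and numerical evidence for ${\rm d}>2$ was reported in \cite{MLPS}. Pure point spectrum was proved by Molchanov \cite{M} for Cauchy potentials, by Kritchevski \cite{K1,K2} for general potentials in low dimension, and by von Soosten and Warzel \cite{SW1} in every finite dimension. In \cite{SW2}, absolutely continuous spectrum is excluded for every potential and all summable couplings, and the authors conclude that the hierarchical approximation in finite dimension is too crude for the transition. Theorem \ref{main} locates the obstruction in the rank of the couplings. Dyson's operator joins the two halves of a cluster through a rank one term, while $T_{e_r}$ joins them with full rank. To our knowledge, this is the first proof of a transition in a hierarchical model with deterministic hopping and i.i.d.\ potential.

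\noindent{\bf Remark 2.} Absolutely continuous spectrum at weak disorder is known on regular trees \cite{Kl,AW} and on antitrees \cite{Sa}. The recent preprint \cite{O} obtains it on $\mathbb Z^d$, $d\ge3$, for uniformly distributed potentials. We do not use that work, and have not compared its method with ours. The closest hierarchical result we know is \cite{SW3}, which proves continuity of the spectral measures for the ultrametric ensemble. There the hopping is random at every scale and is not summable.

\noindent{\bf Remark 3.} The proof of part (1) rests on Lloyd's formula for Cauchy averages \cite{L}. Trading the imaginary part of the energy for randomness along a flow is an idea taken from the method of characteristics for random matrices, as in \cite{SW3,YY}. Our main tools are an a priori bound for this flow (Lemma \ref{flow}) and a decoupling estimate with no dependence on the volume (Lemma \ref{decouple}). Part (2) is a routine application of the fractional moment method \cite{AM,A}.

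\noindent{\bf Remark 4.} The result has limits. The Cauchy law is used in an essential way, and $\kappa$ is very small. The Laplacian $\Delta_\beta$ has infinite spectral dimension. The example with $\overline{\rm d}<\infty$ uses a lacunary sequence of blocks, and for it we control only the upper limit. We do not decide the case $\sum p_rT_{e_r}$ with $p_r=C\rho^{-r}$ and $\rho$ close to $1$. For $\rho>2^{3/2}$ the method of \cite{K1} gives pure point spectrum at every disorder; see the end of Section \ref{locsec}.

\section{The free Laplacian}

Here we prove Proposition \ref{examples} and record what is needed from (D). Put $\vartheta(t)=\max(|\cos t|,|\sin t|)$. This is the largest modulus of an entry of $e^{itT_{e_r}}$.

\emph{Proof of Proposition \ref{examples}.} (1) Condition (S) holds with $s>1/\beta$. The propagator is a tensor product, so $k(t)\le\prod_r\vartheta(p_rt)$. For large $t$, at least $ct^{1/\beta}$ of the numbers $p_rt$ lie in $[\pi/6,\pi/3]$. Hence $k(t)\le\exp(-c't^{1/\beta})$. Since $|\widehat\mu|\le k$, condition (D) follows.

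The measure $\mu$ is the law of $\sum\pm p_r$ with independent fair signs. Split this sum into its even and odd parts. Each part has a continuous density, by the same estimate. In each part, every $p_r$ is at most the sum of the later ones, so the support is a full interval. Each density is therefore positive on an open dense subset of that interval, and the convolution $f$ of the two is positive on $(-1,1)$.

For (B), put $r_j=4^j$, $\nu_j=\lceil p_{2r_j}^{-1/(1+\kappa)}\rceil$ and $\Lambda_j=\{r_j+1,\dots,r_j+\nu_j\}$. As $\beta<1+\kappa$, we have $\nu_j\le r_j$ for large $j$. All four requirements hold once finitely many $j$ are discarded.

(2) Let $m_1$ be large and $m_{j+1}=\lfloor(1+\kappa/2)m_j\rfloor$. Take a block of $2m_j$ coordinates and identify $\Gamma_j$ with $\mathbb F\times\mathbb F$, where $\mathbb F$ is the field with $2^{m_j}$ elements. Give each of the $\nu_j=2^{m_j}-1$ points $(x,x^3)$, $x\ne0$, the weight $\nu_j^{-1-\kappa}$. For $x\ne y$, the sums $x+y$ and $x^3+y^3$ determine $xy$, and hence $\{x,y\}$. So (B) holds, and the blocks have total weight less than $1$. For every $i\ge1$ take $n$ further coordinates, and give their basis vectors the weight $b2^{-i}$, with $b$ chosen so that $p$ is a probability. Then (S) holds with $s>1/(1+\kappa)$.

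The sum $\sum_i\pm b2^{-i}$ is uniformly distributed, so $\mu$ has a continuous density if $n\ge2$. Also $k(t)\le\prod_i\vartheta(b2^{-i}t)^n$. Write $bt=\pi u/2$. We have $\vartheta(b2^{-i}t)\le\cos(\pi/8)$ whenever the first two binary digits of the fractional part of $2^{-i}u$ differ. For $u$ uniform on $[0,2^l)$ and $1\le i\le l$, these events are independent and have probability $1/2$. At least $l/4$ of them occur, except with probability $e^{-cl}$. This gives (D) for large $n$.

Finally, for small $t$ there is a subgroup $Q$, generated by $O(\log(1/t))$ basis vectors, with $p(X\setminus Q)\le t/2$. The characters that are trivial on $Q$ have Haar measure $1/|Q|$, and the Fourier transform of $p$ is at least $1-t$ on them. Thus $\mu([1-t,1])\ge t^C$. $\Box$

For a finite subgroup $Q$, let $D=\sum_{u\in Q}p(u)T_u$, acting on $l^2(Q)$, and put
$$R=(D-E-i\la)^{-1}.$$

\begin{lem}\label{free}
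Assume {\rm(D)} and let $I$ be as in Theorem \ref{main}. There are $c_1,C>0$ such that the following holds for small $\la$, all $E\in I$, and all $Q$ with $p(X\setminus Q)\le\la^3$. First, $\im R(0,0)\ge c_1$. Second, let $P$ be the spectral projection of $D$ on $\{t:|t-E|>\la^{1/4}\}$. Then
$$\norm{1_S\psi}\le\norm{P\psi}+C\la^{c_1}\norm\psi$$
for all $\psi\in l^2(Q)$ and all $S\subset Q$ with $|S|\le\la^{-(B-1)/8}$.
\end{lem}

\begin{proof}
As an operator on $l^2(X)$, $D$ satisfies $\norm{\Delta-D}\le\la^3$. So $R(0,0)$ is within $\la$ of the corresponding quantity for $\Delta$, whose imaginary part tends to $\pi f(E)$ uniformly on $I$.

Let $T=\la^{-1/8}$ and $\Omega_\Delta=T^{-1}\int_0^Te^{it(\Delta-E)}dt$. Define $\Omega_D$ in the same way. By (D),
$$\norm{1_S\Omega_\Delta}^2=\norm{1_S\Omega_\Delta\Omega_\Delta^*1_S}\le\frac2T\int_0^T\min(1,|S|k(t))\,dt\le2T^{-c}+2T^{-1}.$$
Moreover $\norm{\Omega_\Delta-\Omega_D}\le T\la^3$ and $\norm{(1-\Omega_D)(1-P)}\le T\la^{1/4}$. Together these bound $\norm{1_S(1-P)}$ by $C\la^{c_1}$.
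\end{proof}

\section{Proof of delocalization}

This section proves part (1) of Theorem \ref{main}. We introduce a quantity $Y$ which is small when a wave is spread over many sites. We first show that dividing the imaginary part of the energy by $M$ increases $Y$ by at most a fixed power of $M$. Dispersion makes $Y$ small at an initial scale. Each block then spreads the wave over many independent fibers, and this gains more than is lost on the way to the next block.

Throughout, $E\in I\subset[-1,1]$, $\la$ is small and $Q$ is finite. Constants $C$ may depend on $p$, $I$ and $\eps$, but not on $E$, $\la$, $Q$ or the block.

For a function $\eta:Q\to(0,\la]$, the \emph{state} $\eta$ is the random symmetric matrix
$$G=(D+V-E-i\eta)^{-1},$$
where the $V(x)$ are independent Cauchy variables of scale $\la-\eta(x)$. The state $\eta\equiv\la$ is $R$. One passes from a state $\eta_0$ to a state $\eta_1\le\eta_0$ by adding to $V$ independent Cauchy variables of scale $\eta_0-\eta_1$.

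If $v$ is Cauchy of scale $\sigma$, and $F$ is bounded and analytic in a neighborhood of the closed lower half-plane, then $\E F(v)=F(-i\sigma)$. This gives \emph{Lloyd's formula}: averaging the state $\eta_1$ over the added variables returns the state $\eta_0$. In particular, averaging over the potential on a set of sites replaces $\eta$ by $\la$ on that set.

Put $w(x)=\im G(x,x)>0$. For $0\le\eps\le1/4$ and $\psi\in l^2(Q)$ define
$$W(\psi)=\sum_x\eta(x)|\psi(x)|^2,\qquad Y(\psi)=\sum_x\eta(x)w(x)\Big(\frac{|\psi(x)|^2}{w(x)}\Big)^{1+\eps}.$$
Both are always computed in the state under consideration. Since $\im G=G^*\eta G$,
\begin{equation}\label{ward}
w(x)=\sum_y\eta(y)|G(x,y)|^2,\qquad W(G\chi)=\im\langle\chi,G\chi\rangle.
\end{equation}
By Lloyd's formula,
$$\E W(G\chi)=\oW(\chi):=\la\norm{R\chi}^2\ge\la\norm\chi^2/5.$$
For $\psi=G\chi$, \eqref{ward} and the Cauchy--Schwarz inequality give the crude bounds
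\begin{equation}\label{crude}
W(\psi)\le h,\qquad\frac{|\psi(x)|^2}{w(x)}\le h,\qquad\text{where }h:=\frac{5\oW(\chi)}{\la\min\eta}.
\end{equation}
For any vector $\psi'$, at each site $|\psi|\le2|\psi'|$ or $|\psi|\le2|\psi-\psi'|$. Therefore
\begin{equation}\label{split}
Y(\psi)\le8Y(\psi')+4h^\eps W(\psi-\psi').
\end{equation}

\begin{lem}\label{flow}
There is an absolute constant $C_0\ge1$ with the following property. If $\eta_1\le\eta_0\le M\eta_1$, and $G_0,G_1$ are the corresponding states, then for all $\chi$ and $0\le\eps\le1/4$,
$$\E\big[Y(G_1\chi)\mid G_0\big]\le M^{C_0\eps}\,Y(G_0\chi).$$
\end{lem}

\begin{proof}
Condition on $G_0$. Join the two states by $\eta=\max(\eta_1,e^{-\tau}\eta_0)$, $0\le\tau\le\log M$, and let the added potentials be independent Cauchy processes. Then $|\dot\eta|\le\eta$. The potential at $y$ jumps by $v$ with intensity $|\dot\eta(y)|\,dv/(\pi v^2)$. Such a jump changes $G$ by
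$$-\frac{G\delta_y(G\delta_y)^T}{v^{-1}+G(y,y)}=-\frac{G\delta_y(G\delta_y)^T}{w(y)(t+i)}=:Z_{y,t},$$
where $w(y)t=v^{-1}+\re G(y,y)$, so that $dv/v^2=w(y)\,dt$. By Lloyd's formula, the generator annihilates real-linear functions of $G$. For a function $F$ of $G$ we may therefore subtract its linearization, which gives
\begin{equation}\label{gen}
\frac d{d\tau}\E F(G)=\E\sum_y|\dot\eta(y)|\frac{w(y)}\pi\int_{\mathbb R}\big[F(G+Z_{y,t})-F(G)-F'(G)Z_{y,t}\big]dt.
\end{equation}
The functions to which we apply this are bounded and have two bounded derivatives in $(V,\eta)$. This follows from \eqref{crude} and from $|G(x,y)|^2\le w(x)/\min\eta$.

Let first $\eps=1/4$ and $q=2+2\eps=5/2$. Put $\phi=w^{-1/2}G\chi$ and $g=G(x,y)/\sqrt{w(x)w(y)}$. The jump $Z_{y,t}$ multiplies $w(x)$ by
$$\varrho(t)=1-\im\frac{g^2}{t+i}\ge0.$$
With $a=\phi(x)$ and $b=\phi(y)$, it turns the term $w(x)|a|^q$ of $Y$ into
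$$w(x)\Phi(t),\qquad\Phi(t)=\Big|a-\frac{gb}{t+i}\Big|^q\varrho(t)^{-1/4}.$$
The linear part of $\Phi(t)-|a|^q$ is
$$\ell(t)=-q|a|^{q-2}\re\frac{\bar agb}{t+i}+\frac{|a|^q}4\im\frac{g^2}{t+i}.$$
We claim that, with an absolute constant $C$,
\begin{equation}\label{key}
\int_{\mathbb R}\big[\Phi(t)-|a|^q-\ell(t)\big]dt\le C|g|^2(|a|^q+|b|^q).
\end{equation}

Where $|t+i|\ge2|g|^2$ we have $|\varrho-1|\le1/2$. By Taylor's formula the integrand is then at most
$$C\Big(\frac{|a|^q|g|^4+|a|^{q-2}|gb|^2}{|t+i|^2}+\frac{|gb|^q}{|t+i|^q}\Big).$$
The integral of this over $|t+i|\ge\max(1,2|g|^2)$ satisfies \eqref{key}.

The remaining set $\mathcal I$ is empty unless $|g|^2>1/2$. It is a symmetric interval of length at most $4|g|^2$. Since $|\int_{\mathcal I}(t+i)^{-1}dt|\le\pi$, the term $\ell$ satisfies the required bound. The polynomial
$$(1+t^2)\varrho(t)=t^2-t\im g^2+1+\re g^2$$
is monic and nonnegative, so it equals $|t-\zeta|^2$ for some $\zeta\in\mathbb C$. Comparing coefficients gives $|g|\le1+|\zeta|$. As $\varrho^{-1/4}=|t+i|^{1/2}|t-\zeta|^{-1/2}$, we obtain $\int_{\mathcal I}\varrho^{-1/4}dt\le C|g|^2$ and
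$$\int_{\mathcal I}\frac{|g|^q\varrho^{-1/4}}{|t+i|^q}dt\le|g|^{5/2}\int_{\mathbb R}\frac{dt}{(1+t^2)|t-\zeta|^{1/2}}\le\frac{C|g|^{5/2}}{(1+|\zeta|)^{1/2}}\le C|g|^2.$$
This proves \eqref{key}.

The explicit factor $\eta(x)$ in $Y$ only decreases. Hence \eqref{gen} and \eqref{key} give
$$\frac d{d\tau}\E Y\le C\,\E\sum_{x,y}\eta(x)\eta(y)|G(x,y)|^2\big(|\phi(x)|^q+|\phi(y)|^q\big)=2C\,\E Y,$$
where we used \eqref{ward}. This proves the lemma for $\eps=1/4$. For $\eps=0$ it is Lloyd's formula.

The linear map $\phi\mapsto w_1^{-1/2}G_1G_0^{-1}w_0^{1/2}\phi$ thus sends $L^q(Q,\eta_0w_0)$ to $L^q(\eta_1w_1\,d\mathbb P)$, with norm $1$ for $q=2$ and norm at most $M^C$ for $q=5/2$. The Riesz--Thorin theorem gives the intermediate cases.
\end{proof}

We can now fix the constants:
\begin{equation}\label{constants}
\alpha=\frac1{12C_0},\qquad\kappa=\alpha^2,\qquad K=\frac{20(C_0+1)}\kappa,\qquad B=8K+80.
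\end{equation}
For constant states $\eta$, put
$$\cY(\eta)=\sup_{\chi\ne0}\frac{\E Y(G\chi)}{\oW(\chi)^{1+\eps}},\qquad\cW(\eta)=\sup_{\chi\ne0}\frac{\E W(G\chi)^{1+\eps}}{\oW(\chi)^{1+\eps}}.$$
For $\eps>0$ and $\eta'\le\eta$ we have
\begin{equation}\label{two}
\cY(\eta')\le(\eta/\eta')^{C_0\eps}\cY(\eta),\qquad\cW(\eta')\le\cW(\eta)+C\int_{\eta'}^\eta\cY(s)\frac{ds}s.
\end{equation}
The first inequality is Lemma \ref{flow}. For the second, apply \eqref{gen} to $F=W(G\chi)^{1+\eps}$. A jump changes $W(G\chi)$ by at most
$$\frac{|G\chi(y)|\,|G\bar\chi(y)|}{w(y)|t+i|},$$
and the Taylor remainder is at most the $(1+\eps)$-th power of this quantity. So the derivative of $\E F$ is at most $C\E Y(G\chi)+C\E Y(G\bar\chi)$, and $\oW(\bar\chi)=\oW(\chi)$.

The next lemma is the initial estimate. It also fixes $\eps$.

\begin{lem}\label{initial}
There is $\eps\in(0,\kappa/4]$ such that for small $\la$ and all $Q$ with $p(X\setminus Q)\le\la^3$,
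$$\cY(\eta)\le\eta^{\eps/2}\qquad\text{for }\la^{20/\kappa}\le\eta\le\la^2.$$
\end{lem}

\begin{proof}
Let $b_0=1/(20C_0)$ and $\eta_1=\la^{1+b_0}$. Let $P$ be as in Lemma \ref{free}, and write $\psi=G\chi$. We first show that in the state $\eta_1$,
\begin{equation}\label{offshell}
\E\,\eta_1\norm{P\psi}^2\le C\la^{b_0}\oW(\chi).
\end{equation}
The operators $\E G^*PG$ and $R^*R$ commute with translations, so we may take $\chi$ to be a multiple of a character. Normalize it by $|R\chi|\equiv1$. Then $\oW=\la|Q|$.

Run the flow $\eta=\la e^{-\tau}$ down to $\eta_1$, and put $\theta(y)=\eta\norm{PG\delta_y}^2/w(y)\in[0,1]$. By \eqref{gen} and H\"older's inequality,
$$\frac d{d\tau}\E\norm{P\psi}^2=\E\sum_y|\psi(y)|^2\theta(y)\le\frac1\eta\big(\E Y_{1/4}\big)^{4/5}\Big(\E\sum_y\eta w(y)\theta(y)\Big)^{1/5},$$
where $Y_{1/4}$ denotes $Y(\psi)$ with exponent $\eps=1/4$. Initially $Y_{1/4}\le C\oW$, because $\im R(0,0)\ge c_1$. By Lemma \ref{flow}, $\E Y_{1/4}\le C\la^{-1/80}\oW$ throughout. By Lloyd's formula,
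$$\E\sum_y\eta w(y)\theta(y)=\eta\operatorname{tr}(P\im R)\le\la^{1/2}\oW.$$
The derivative is therefore at most $C\eta^{-1}\la^{9/100}\oW$. The initial value is at most $|Q|=\oW/\la$. Integration gives \eqref{offshell}.

We remain in the state $\eta_1\ge\la^2$, where $h\le5\la^{-3}\oW$. Let $S_1$ consist of the $\lfloor\la^{-K-9}\rfloor$ sites at which $|\psi|$ is largest. Let $S_2=\{x:|V(x)|>1/\la\}$ and $S=S_1\cup S_2$. The equation for $\psi$ gives $\norm{1_{S_2}\psi}\le\la(\norm\chi+3\norm\psi)$. Together with Lemma \ref{free} and \eqref{offshell}, this yields
$$\E\,\eta_1\norm{1_S\psi}^2\le C\la^{c_2}\oW,\qquad c_2=\min(b_0,2c_1).$$
For $x\notin S$ we have
$$w(x)=\eta_1\norm{G\delta_x}^2\ge\frac{\eta_1}{(|V(x)|+3)^2}\ge\frac{\la^4}{16},\qquad|\psi(x)|^2\le C\la^{K+9}\frac h{\eta_1}.$$
Hence $|\psi(x)|^2/w(x)\le C\la^K\oW$ off $S$. Using \eqref{crude} on $S$, we get
$$\cY(\eta_1)\le C\la^{K\eps}+C\la^{c_2-3\eps}.$$
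Choose $\eps=\min(\kappa/4,\,c_2/(K+3))$, so that $\cY(\eta_1)\le C\la^{K\eps}$. For $\eta$ in the stated range, \eqref{two} gives $\cY(\eta)\le C\la^{20\eps/\kappa}\le C\eta^\eps$.
\end{proof}

Suppose now that $Q$ is generated by a finite set of coordinates containing a block, with group $\Gamma=\Gamma_j$ and $\nu=\nu_j\ge\la^{-10/\kappa}$. By (B),
$$Q=Q'\times\Gamma,\qquad D=D'\otimes1+1\otimes A.$$
Here $A$ is a weighted adjacency matrix on $\Gamma$, of degree $\nu$ and with weights in $[a,4a]$, where $a=\nu^{-1-\kappa}$. Two distinct vertices have at most two common neighbors. Note that
$$\nor{}$$
\vspace{-2\baselineskip}
$$\norm A\le4a\nu\le4\la^{10}.$$
We call the sets $Q'\times\{k\}$ \emph{fibers}, and write $\psi_k$ for the restriction of $\psi$ to the fiber $k$. Primes mark quantities belonging to $Q'$.

Let $J\subset\Gamma$ with $|J|\le\nu/8$, and let $\eta_*\le\eta_0\le\la$. We compare two states, both equal to $\eta_*$ on the fibers in $J$ and having the same potential there. The state $G^\circ$ equals $\la$ on the other fibers, and the state $G$ equals $\eta_0$ on them. Given $\chi$, put $\psi^\circ=G^\circ\chi$ and
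$$m_J=\eta_*\sum_{k\in J}\norm{\psi_k^\circ}^2,\qquad m_k=\la\norm{\psi_k^\circ}^2\quad(k\notin J),\qquad W^\circ=m_J+\sum_{k\notin J}m_k.$$
Thus $W^\circ=W(\psi^\circ)$ in the state $G^\circ$.

\begin{lem}\label{decouple}
Let $\delta=(1+|J|)/(\la\nu\eta_0)$. Then
$$\E Y(G\chi)\le C\cY'(\eta_0)\,\E\sum_{k\notin J}m_k^{1+\eps}+Ch^\eps\big(\E m_J+\delta\oW(\chi)\big).$$
\end{lem}

\begin{proof}
By \eqref{crude} we may assume that $\delta$ is smaller than any given absolute constant. We condition on the potential in the fibers of $J$.

\emph{Step 1: the fibers of $J$ are damped.} Let $L$ be $\Gamma\setminus J$, or this set with one vertex removed. Let $G_L$ be the inverse of the restriction of $D-E-i\la$ to the fibers in $L$. Then $\norm{G_L}\le1/\la$ and $\im G_L\ge\la/5$. Every vertex of $J$ has at least $\nu-3|J|\ge\nu/2$ neighbors in $L$ that are adjacent to no other vertex of $J$. Hence
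\begin{equation}\label{damp}
A_{JL}(\im G_L)A_{LJ}\ge\gamma:=\la a^2\nu/10.
\end{equation}

Fix $k\notin J$ and take $L=\Gamma\setminus(J\cup\{k\})$. In the state $G^\circ$, eliminate all fibers other than $k$ by a Schur complement. This gives
$$\psi_k^\circ=(D'-E-i\la-\Sigma_k)^{-1}\zeta_k,$$
where $\Sigma_k$ and $\zeta_k$ do not depend on the values of $V$ and $\eta$ in the fiber $k$. Explicitly,
$$\Sigma_k=A_{kL}G_LA_{Lk}+(A_{kJ}-A_{kL}G_LA_{LJ})\,\Xi^{-1}(A_{Jk}-A_{JL}G_LA_{Lk}).$$
Here $\Xi$ is the Schur complement on $J$ of the system without the fiber $k$. By \eqref{damp}, $-\im\Xi\ge\gamma$, so $\norm{\Xi^{-1}}\le1/\gamma$. We have
$$\norm{A_{Lk}}\le4a\sqrt\nu,\qquad\norm{A_{Jk}}\le4a\sqrt{|J|},\qquad\norm{A_{LJ}}\le4a\sqrt{\nu|J|}.$$
Since $a\nu\le\la^{10}$, both brackets have norm at most $5a\sqrt{|J|}$. It follows that
\begin{equation}\label{sigma}
\norm{\Sigma_k}\le\frac{C(1+|J|)}{\la\nu}=C\delta\eta_0.
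\end{equation}

\emph{Step 2: the wave is close to a sum of independent responses.} Let $\E_k$ denote expectation with the potential in the fiber $k$ also held fixed. Put
$$G_k'=(D'+V_k-E-i\eta_0)^{-1},\qquad\widetilde G_k=(D'+V_k-E-i\eta_0-\Sigma_k)^{-1}.$$
Let $\psi=G\chi$. By Lloyd's formula, $\E_k\psi_k=\widetilde G_k\zeta_k$, and the $(k,k)$ block of $\E_kG$ is $\widetilde G_k$. By \eqref{sigma}, for every vector $\zeta$,
\begin{equation}\label{close}
\norm{\widetilde G_k\zeta-G_k'\zeta}\le C\delta\norm{G_k'\zeta}.
\end{equation}
In the same way, $\E\,\eta_0\norm{G_k'\zeta_k}^2=\la\norm{R'\zeta_k}^2=(1+O(\delta))m_k$. Summing over $k$,
$$\sum_{k\notin J}\E\,\eta_0\norm{\E_k\psi_k}^2\ge(1-C\delta)(W^\circ-m_J).$$
On the other hand $\E W(\psi)=W^\circ$, and $\E_k$ is an orthogonal projection. Define $\psi'$ by $\psi_k'=G_k'\zeta_k$ for $k\notin J$ and $\psi'_k=0$ for $k\in J$. Pythagoras' theorem and \eqref{close} give
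\begin{equation}\label{error}
\E W(\psi-\psi')\le C(m_J+\delta W^\circ).
\end{equation}

\emph{Step 3: comparison of the weights.} Let $x$ lie in a fiber $k\notin J$, and put $w_k'(x)=\eta_0\norm{G_k'\delta_x}^2$. We have $w(x)\ge\eta_0\norm{(G\delta_x)_k}^2$. By \eqref{sigma},
$$\E_kw(x)=\im\widetilde G_k(x,x)\le(1+C\delta)\,\eta_0\norm{\widetilde G_k\delta_x}^2.$$
Since $\E_k(G\delta_x)_k=\widetilde G_k\delta_x$, it follows that
$$\E_k\norm{(G\delta_x)_k-\widetilde G_k\delta_x}^2\le C\delta\norm{\widetilde G_k\delta_x}^2.$$
By Chebyshev's inequality and \eqref{close}, the event $w(x)<w_k'(x)/16$ has $\E_k$-probability at most $C\delta$.

Let $\psi''$ be $\psi'$ set to zero at the sites where this event occurs. As $\psi'_k$ is fixed under $\E_k$, the bound \eqref{error} also holds for $\psi''$. Moreover,
$$\E Y(\psi'')\le2\sum_{k\notin J}\E Y'(G_k'\zeta_k)\le C\cY'(\eta_0)\sum_{k\notin J}m_k^{1+\eps}.$$
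Apply \eqref{split} with $\psi''$, and then average over the potential in $J$, using $\E W^\circ=\oW$.
\end{proof}

The inductive step is the following.

\begin{lem}\label{step}
In the same setting, let $\eta_*=\nu^{-1-4\kappa}$. Suppose that $\cY'(\eta)\le1$ for $\eta_*\le\eta\le\la^2$, and that $\cW(\eta_*)\le\nu^{\eps/8}$. Then
$$\cY(\eta_*)\le C\nu^{-\alpha\eps/2}.$$
\end{lem}

\begin{proof}
Since $\norm A\le4\la^{10}$, the quantity $\oW(\chi)$ is within a factor $2$ of $\sum_k\la\norm{R'\chi_k}^2$. Normalize this sum to be $1$. Let $J_0$ be the set of $k$ with $\la\norm{R'\chi_k}^2>\nu^{-\alpha}$, so that $|J_0|\le\nu^\alpha$. Write $\chi=\chi^{(1)}+\chi^{(2)}$, where $\chi^{(1)}$ is the part of $\chi$ on the fibers in $J_0$. Both parts have $\oW\le2$. As $Y^{1/(2+2\eps)}$ is a norm, we may treat them separately. In all states below, $h\le\nu^2$.

For $\chi^{(2)}$, use Lemma \ref{decouple} with $J=\emptyset$ and $\eta_0=\nu^{-1+2\kappa}$. Then $\delta\le\nu^{-\kappa}$. The equation
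\begin{equation}\label{fiber}
\psi_k^\circ=R'\Big(\chi_k-\sum_lA_{kl}\psi_l^\circ\Big),\qquad k\notin J,
\end{equation}
applied to this source, shows that $\max_km_k\le C\nu^{-\alpha}$. So $\E Y\le C\nu^{-\alpha\eps}+C\nu^{2\eps-\kappa}$ in the state $\eta_0$. We pass to the state $\eta_*$ by Lemma \ref{flow} with $M=\nu^{6\kappa}$. This costs the factor $\nu^{\alpha\eps/2}$. Since $\eps\le\kappa/4$, the result is at most $C\nu^{-\alpha\eps/2}$.

For $\chi^{(1)}$, use Lemma \ref{decouple} with $J=J_0$ and $\eta_0=\nu^{-1+2\alpha}$. Again $\delta\le\nu^{-\kappa}$. With $L=\Gamma\setminus J$ we have $\psi_L^\circ=-G_LA_{LJ}\psi_J^\circ$. Hence \eqref{damp} gives
$$W^\circ\ge\la\norm{\psi_L^\circ}^2\ge\gamma\norm{\psi_J^\circ}^2,\qquad m_J\le\frac{\eta_*}\gamma W^\circ\le\nu^{-\kappa}W^\circ.$$
The source vanishes off $J$, so \eqref{fiber} yields
$$\max_{k\notin J}\norm{\psi_k^\circ}\le\frac{8a\sqrt{|J|}}\la\norm{\psi_J^\circ},\qquad\max_{k\notin J}m_k\le\frac{C|J|}{\la^2\nu}W^\circ\le\nu^{-1/2}W^\circ.$$
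By Lloyd's formula, $W^\circ$ is a conditional expectation of $W$ in the constant state $\eta_*$. Jensen's inequality gives $\E(W^\circ)^{1+\eps}\le C\nu^{\eps/8}$. Therefore Lemma \ref{decouple} gives
$$\E Y\le C\nu^{-3\eps/8}+C\nu^{2\eps-\kappa}.$$
We pass to the constant state $\eta_*$ by Lemma \ref{flow} with $M=\nu^{2\alpha+4\kappa}\le\nu^{3\alpha}$. This costs at most $\nu^{\eps/4}$, and the result is at most $C\nu^{-\eps/8}$.
\end{proof}

\emph{Proof of Theorem \ref{main}, part} (1). Put $\eta_j=\nu_j^{-1-4\kappa}$, and let $j_0$ be the first index with $\nu_{j_0}\ge\la^{-10/\kappa}$. For small $\la$, condition (B) gives
$$\eta_{j_0}\ge\la^{20/\kappa},\qquad\sum_{j\ge j_0}p(\Gamma_j)\le\la^3/2.$$
Call $Q$ \emph{admissible} if it is generated by a finite set of coordinates which splits no block, and if $p$ gives mass at most $\la^3/2$ to the complement of $Q\cup\bigcup_{j\ge j_0}\Gamma_j$. Then $p(X\setminus Q)\le\la^3$. Deleting a block of index $j\ge j_0$ preserves admissibility.

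We prove the following by induction on $j\ge j_0$. If $Q$ is admissible and contains the blocks $j_0,\dots,j-1$, then
\begin{equation}\label{claim}
\cY(\eta)\le\eta^{\alpha\eps/8}\qquad\text{for }\eta_j\le\eta\le\la^2.
\end{equation}
Note that \eqref{claim}, \eqref{two} and \eqref{crude} imply
\begin{equation}\label{mass}
\cW(\eta)\le\cW(\la^2)+C\le C\la^{-3\eps}\qquad\text{for }\eta_j\le\eta\le\la^2.
\end{equation}

For $j=j_0$, \eqref{claim} follows from Lemma \ref{initial}. Assume it for $j$, and let $Q$ also contain the block $j$. The inductive hypothesis applies both to $Q$ and to the group $Q'$ obtained by deleting this block. By \eqref{claim} for $Q'$ and \eqref{mass} for $Q$, the assumptions of Lemma \ref{step} hold. Thus $\cY(\eta_j)\le C\nu_j^{-\alpha\eps/2}$. We have $\eta_j/\eta_{j+1}\le\nu_j^{2\kappa}$ and $\eta_{j+1}\ge\nu_j^{-2}$. So for $\eta_{j+1}\le\eta\le\eta_j$, \eqref{two} gives
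$$\cY(\eta)\le C\nu_j^{-\alpha\eps/3}\le\nu_j^{-\alpha\eps/4}\le\eta^{\alpha\eps/8}.$$
The middle inequality holds for all $j\ge j_0$ once $\la$ is small. This completes the induction.

Now fix $0<\eta\le\la^2$, and apply \eqref{mass} with $\la+\eta$ in place of $\la$ and with $\chi=\delta_0$. In the constant state $\eta$ the potential then has scale $\la$, and $\oW(\delta_0)\le1/\la$. Let $Q$ increase to $X$ through admissible groups. Then $D\to\Delta$ in norm, and we find that the expectation in \eqref{moment} is at most $C\la^{-2}$.

By Fubini's theorem and Fatou's lemma, almost surely
$$\liminf_{\eta\downarrow0}\int_I\big(\im\langle\delta_0,(H_\omega-E-i\eta)^{-1}\delta_0\rangle\big)^{1+\eps}dE<\infty.$$
By weak compactness in $L^{1+\eps}(I)$, the spectral measure of $\delta_0$ is absolutely continuous on the interior of $I$; this is the criterion used in \cite{Kl}. By translation invariance the same holds for every $\delta_x$. $\Box$

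\section{Proof of localization}\label{locsec}

\emph{Proof of Theorem \ref{main}, part} (2). Let $c_s=\cos(\pi s/2)$, and let $v$ be Cauchy of scale $\la$. If $F$ is bounded and analytic in a neighborhood of the closed lower half-plane, then $\E|F(v)|^s\ge|F(-i\la)|^s$ by subharmonicity. If in addition $F$ takes values in a half-plane with $0$ on its boundary, then
$$\E|F(v)|^s\le c_s^{-1}|F(-i\la)|^s.$$
To see this, rotate to the right half-plane and take the real part of $F^s$.

Let $\im z>0$, $G=(H_\omega-z)^{-1}$ and $\tau(y)=\E|G(y,0)|^s$. As a function of $v=\omega(y)$, the entry $G(y,0)$ is a constant multiple of $(v-\zeta)^{-1}$, with $\im\zeta>0$. Apply the first bound to $(v-z)/(v-\zeta)$ and $1/(v-\zeta)$, and the second to $1/(v-\zeta)$ and $v/(v-\zeta)$. This gives
$$\E|(\omega(y)-z)G(y,0)|^s\ge c_s\la^s\tau(y),\qquad\E|\omega(y)G(y,0)|^s\le c_s^{-1}\la^s\tau(y).$$
Put $g(y)=|(\Delta-z)^{-1}(y,0)|^s$. The equation $(H_\omega-z)G=1$ and the resolvent identity yield, respectively,
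$$\tau\le(c_s\la^s)^{-1}(\delta_0+p^s*\tau),\qquad\tau\le g+c_s^{-1}\la^s\,g*\tau.$$
The function $\tau$ is bounded. For large $\la$, iteration of the first inequality bounds $\sum_y\tau(y)$ uniformly in $z$.

The second inequality does the same for $|z|\ge1+\delta$ and small $\la$, provided that $\sum_yg(y)$ is bounded there. To check this, choose $r$ so that $\sigma=\sum_{u\notin Q_r}p(u)^s$ satisfies $1+\sigma<(1+\delta)^s$. Split $p$ into its parts on and off $Q_r$. The binomial formula gives $\sum_y(p^{*n}(y))^s\le|Q_r|(1+\sigma)^n$, so the Neumann series bounds $\sum_yg(y)$.

In both cases, for each energy $E$ concerned, almost surely
$$\lim_{\eta\downarrow0}\norm{(H_\omega-E-i\eta)^{-1}\delta_0}<\infty.$$
The Simon--Wolff criterion \cite{SiW} says that if this holds for almost every $E$ in a Borel set, then the spectral measure of $\delta_0$ almost surely has no continuous part in that set. Translation invariance finishes the proof. $\Box$

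Corollary \ref{transition} follows from Theorem \ref{main} and Proposition \ref{examples}.

It remains to justify the last sentence of Remark 4. Let $\Delta=\sum p_rT_{e_r}$ with $p_r=C\rho^{-r}$ and $\rho>2^{3/2}$. Fix $\omega$, and let $G_r$ be the resolvent at $E$ of $V_\omega+\sum_{j\le r}p_jT_{e_j}$ on $l^2(Q_r)$. For a Hermitian $N\times N$ matrix $A$ and a unit vector $\chi$, the set of $E$ with $\norm{(A-E)^{-1}\chi}^2\ge M$ has measure at most $4\sqrt{N/M}$; see \cite{M,K1}. By this bound, a count of eigenvalues and the Borel--Cantelli lemma, for almost every $E$ and all large $r$,
$$\norm{G_r\delta_0}\le r^22^{r/2},\qquad\norm{G_r}\le r^22^r.$$
Since $G_r\delta_0-G_{r-1}\delta_0=-p_rG_rT_{e_r}G_{r-1}\delta_0$, the norms $\norm{G_r\delta_0}$ are bounded. As in \cite{K1}, the Simon--Wolff criterion then gives pure point spectrum for every $\la>0$.

\end{document}
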